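\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\T{\mathbb T}
\def\dL{\mathbb L}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\bB{\mathbf B}
\def\vt{\vartheta}\def\la{\lambda}\def\ve{\varepsilon}\def\pa{\partial}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}\def\supp{\operatorname{supp}}
\def\jp#1{\langle #1\rangle}

\begin{document}

\title{Sharp summability conditions for scattering on periodic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which $p$ every real $L^p$ potential on a $\Z^d$-periodic
equilateral metric graph has complete wave operators. The case $p=1$ is due to
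Korotyaev and Saburova. We prove the following: a) for $d=2$ the answer is
exactly $p\le 1+1/\kappa$, where $\kappa$ is a contact order of the Fermi
curves; for the square lattice, graphene and stanene this is $p\le 3/2$,
b) in any dimension some $p>1$ is allowed if and only if there is no
one-dimensional band, and no $p>(d+1)/2$ is allowed, c) on the $d$-dimensional
lattice, $d\ge3$, all $p<1+d/3$ are allowed, so the critical exponent of the
cubic lattice is $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $H_0$ be the Kirchhoff Laplacian on a $\Z^d$-periodic equilateral metric
graph $\cG$ and let $H=H_0+Q$ with a real potential $Q$. Korotyaev and Saburova
\cite[Theorem 1.14]{KS} proved that for $Q\in L^1(\cG)\cap L^2(\cG)$ the wave
operators exist and are complete, and that the Fredholm determinant and the
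S-matrix obey the Birman--Krein identity. Their proof is a trace class argument.
The subject of this paper is how far the exponent $1$ can be raised.

On $\R^d$ completeness holds for $L^{(d+1)/2}$ potentials, see Ionescu and
Schlag \cite{IS}. Scattering on general discrete periodic graphs under short
range conditions was studied in \cite{PR}, and scattering on the metric
hexagonal lattice in \cite{AIKM}. The $\ell^p$ results known to us concern the
discrete Laplacian on $\Z^d$. Korotyaev and M{\o}ller \cite{KM} obtained
completeness for $p<6/5$ if $d=3$ and for $p<3d/(2d+1)$ if $d\ge4$, and Taira
\cite{T20} for $p\le d/3$, $d\ge4$. Stronger resolvent and Fourier decay
estimates are due to Taira \cite{T21} and Cuenin and Schippa \cite{CS} for
$d=3$, and to Chen \cite{Ch} for $d\ge4$. When finitely many energies are
removed, these estimates reach the exponents
\begin{equation}\label{old}
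7/4\quad (d=3),\qquad 2\quad(d=4),\qquad (2d+5)/6\quad(d\ge5).
\end{equation}
They are estimates at a fixed energy, so they are limited by the flattest point
of the Fermi surface.

Our main results are the following.

{\it i) For every $\Z^2$-periodic graph we find the exact range of $p$,
including the endpoint.

ii) In every dimension we characterize the graphs for which $p=1$ cannot be
improved.

iii) We show that $p>(d+1)/2$ fails on every graph, and that $p=(d+1)/2$ is
allowed on every graph at low energies.

iv) For the lattice we pass from \eqref{old} to $1+d/3$, which is the critical
value if $d=3$.}

\smallskip
The positive results rest on a resolvent estimate \emph{averaged over the
energy}. It uses complex interpolation in Schatten classes, as in Frank and
Sabin \cite{FS}, but its Hilbert--Schmidt endpoint is Plancherel's identity in
the energy. Thus a flat point of the Fermi curve costs nothing if its normal
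turns as the energy varies. For the negative results we construct an additional
scattering channel in a slowly widening tube. Channels of this kind were
discovered by Yafaev \cite{Y79} for $-\Delta+V$ in $\R^d$. Ours is a Gaussian
packet (cf.\ \cite{Ha}) which follows a curved path, and this allows for
degenerate dispersion of any order.

\subsection{Metric and discrete Laplacians}
Let $\cG$ be a connected graph, with loops and multiple edges allowed, on which
$\Z^d$ acts freely with a finite quotient $\cG_*$. All edges have length $1$.
We fix representatives of the vertices and edges of $\cG_*$ and write points of
$\cG$ as $x+n$, $x\in\cG_*$, $n\in\Z^d$. The operator $H_0$ in $L^2(\cG)$ is
defined by the form $\int_\cG|y'|^2$ on continuous functions of class $H^1$.
The discrete Laplacian
$$
(\Delta f)(v)=-\frac1{\deg v}\sum_{(v,u)}f(u)
$$
acts in the $\ell^2$ space of the vertices with weight $\deg v$. The Floquet
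transform $(\mathcal Uf)(\vt,x)=\sum_ne^{-in\cdot\vt}f(x+n)$,
$\vt\in\T^d=\R^d/(2\pi\Z)^d$, decomposes $\Delta$ and $H_0$ into fibers
$\Delta(\vt)$ and $H_0(\vt)$. Here $\Delta(\vt)$ is a finite self-adjoint matrix
of trigonometric polynomials, with spectrum in $[-1,1]$.

We use two known facts. First, let $E>0$ and $\sin\sqrt E\ne0$. By
\cite[Theorem 1.8 and Proposition 3.2]{KS}, the eigenspace of $\Delta(\vt)$ for
$-\cos\sqrt E$ is mapped unitarily onto the eigenspace of $H_0(\vt)$ for $E$ by
$\psi\mapsto\Psi$, where
\begin{equation}\label{ef}
\Psi(s)=\frac{\sqrt2}{\sin\sqrt E}\Big(\psi(u)\sin\big(\sqrt E(1-s)\big)
+\psi(v)\sin\big(\sqrt E\,s\big)\Big),\qquad s\in[0,1],
\end{equation}
on an edge $(u,v)$, and $\psi$ is extended by $\psi(v+n)=e^{in\cdot\vt}\psi(v)$.
Second, the lowest eigenvalue $\la_1(\vt)$ of $\Delta(\vt)$ equals $-1$ only at
$\vt=0$, it is simple there, and its Hessian at $0$ is positive definite, see
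\cite[Theorem 1.2]{KS16} and \cite[Section 3]{KS}.

A \emph{branch} is a non-constant real analytic function $\la$ on a ball in
$\R^d$ such that $\Delta(\vt)\psi(\vt)=\la(\vt)\psi(\vt)$ for an analytic unit
vector $\psi(\vt)$. It is \emph{one-dimensional} if $\nabla\la$ is everywhere
parallel to one fixed vector.

For $d=2$ we define the \emph{contact order} $\kappa\in\{2,3,\dots,\infty\}$ of
$\cG$. It is the supremum of those $k\ge2$ for which there are a branch $\la$, a
vector $\tau\neq0$ and an analytic arc such that
\begin{equation}\label{kap}
\la\ \text{is not constant on the arc},\qquad
\pa_\tau\la=\dots=\pa_\tau^{k-1}\la=0\ \text{ on the arc}.
\end{equation}
Thus a whole interval of Fermi curves must have contact of order at least $k$
with lines of \emph{the same} direction. The value $k=2$ always occurs, see
subsection 4.3.

\subsection{Scattering on metric graphs}
For $1\le p<\infty$ let $\ell^p(L^1)$ be the space of functions on $\cG$ with
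$$
\|Q\|_p=\Big(\sum_e\|Q\|^p_{L^1(e)}\Big)^{1/p}<\infty,
$$
where $e$ runs over the edges. It contains $L^p(\cG)$ and increases with $p$.
For real $Q\in\ell^p(L^1)$ the operator $H=H_0+Q$ is defined as a form sum, see
\eqref{rel}. We call $p$ \emph{admissible on an interval} $\Omega$ if for every
such $Q$ the wave operators
$$
W_\pm=\text{s-}\!\!\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}P_{ac}(H_0)1_\Omega(H_0)
$$
exist and have the range $1_\Omega(H)\cH_{ac}(H)$. If $\Omega=\R$, we call $p$
\emph{admissible}.

\begin{theorem}\label{T1}
Let $d=2$. Then $p\ge1$ is admissible if and only if $p\le1+1/\kappa$.
\end{theorem}

For the square lattice, graphene and stanene $\kappa=2$, and every value of
$\kappa$ is attained by some graph (Section \ref{S6}).

\begin{theorem}\label{T2}
Let $d\ge1$.

i) The exponent $1$ is admissible. Some $p>1$ is admissible if and only if
$\cG$ has no one-dimensional branch.

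ii) Let $d\ge2$. There is $E_0>0$ such that $p$ is admissible on $(0,E_0)$ if
and only if $p\le(d+1)/2$. In particular, no $p>(d+1)/2$ is admissible.

iii) For the lattice $\dL^d$, $d\ge3$, every $p<1+d/3$ is admissible. Thus for
$\dL^3$ all $p<2$ are admissible and no $p>2$ is.
\end{theorem}

All positive statements with $p>1$ are deduced from one criterion, which also
describes the determinant and the S-matrix. Let $\sigma>0$ and
$\jp t=(1+|t|^2)^{1/2}$. We call $\mu_0\in(-1,1)$ \emph{$\sigma$-regular} if
\begin{equation}\label{reg}
\sup_{u,v}\int_\R\jp t^{2\sigma}\big|\big(e^{-it\Delta}\chi(\Delta)\big)(u,v)\big|^2dt<\infty
\end{equation}
for some $\chi\in C_0^\infty(\R)$ equal to $1$ near $\mu_0$. The supremum is
over all pairs of vertices. Let $\bB_q$ be the Schatten classes and $\det_m$ the
regularized determinants \cite{Si}. Put
$$
R_0(z)=(H_0-z)^{-1},\quad G=|Q|^{1/2},\quad \mathsf s=\operatorname{sign}Q,\quad
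Y_0(z)=GR_0(z)G\mathsf s .
$$

\begin{theorem}\label{T3}
Let $p>1$ and let $-\cos\sqrt E$ be $(p-1)$-regular for almost all positive $E$
in an interval $\Omega$. Then $p$ is admissible on $\Omega$. Moreover, let
$Q\in\ell^p(L^1)$ be real and let $m\ge2p$ be an integer. Then
$D(z)=\det_m(I+Y_0(z))$ is analytic in $\C_+$. For almost all $E\in\Omega$ the
limits $Y_\pm=Y_0(E\pm i0)$ exist in $\bB_{2p}$, $D(E+i0)\ne0$, and the S-matrix
satisfies
\begin{equation}\label{BK}
S(E)-I\in\bB_{2p},\qquad {\det}_mS(E)={\det}_m\big[(I+Y_-)(I+Y_+)^{-1}\big].
\end{equation}
\end{theorem}

\begin{remark}
1) Our counterexamples are bounded and constant on each edge. Hence Theorems
\ref{T1} and \ref{T2} also hold with $L^p(\cG)$ in place of $\ell^p(L^1)$.

2) Identity \eqref{BK} is the form which the Birman--Krein identity takes
outside the trace class.

3) The same proofs, with the passage through \eqref{ef} omitted, apply to the
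discrete operators $\Delta+V$, $V\in\ell^p$. So iii) may be compared directly
with \eqref{old}.

4) For $d\ge3$ we do not find the critical exponent of every graph. For $\dL^3$
the endpoint $p=2$ is left open, and for $\dL^d$, $d\ge4$, the range
$1+d/3\le p\le(d+1)/2$ is left open. As in \cite{KS}, nothing is claimed about
the singular continuous spectrum.
\end{remark}

The plan of the paper is this. Section \ref{S2} contains the averaged resolvent
estimate and the proof of Theorem \ref{T3}. In Section \ref{S3} we verify
\eqref{reg}. Section \ref{S4} contains the counterexamples and the proofs of
Theorem \ref{T1} and Theorem \ref{T2}.i,\,ii. Sections \ref{S5} and \ref{S6}
treat the lattice $\dL^d$, graphene, stanene and some further examples.

\section{Schatten class estimates}\label{S2}

\subsection{Relative bounds}
Put $q_e=\|Q\|_{L^1(e)}$. On the edge $e$ define $g=q_e^{-1/2}G$ and
$G_\zeta=q_e^{\zeta/2}g$, $\zeta\in\C$ (both are zero if $q_e=0$). Then
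$\|g\|_{L^2(e)}\le1$ and $G_1=G$. Since $\max_e|y|^2\le2\|y\|^2_{H^1(e)}$, we
have
\begin{equation}\label{sob}
\|g(H_0+1)^{-1/2}\|^2\le2,\qquad \|G(H_0+1)^{-1/2}\|_{\bB_2}^2\le2\|Q\|_1 .
\end{equation}
Interpolation of $G_\zeta(H_0+1)^{-1/2}$ in the strip $0\le\Re\zeta\le p$ gives
\begin{equation}\label{rel}
\|G(H_0+1)^{-1/2}\|^2_{\bB_{2p}}\le2\|Q\|_p .
\end{equation}
So $Q$ is relatively form compact, $Y_0(z)\in\bB_p$, and $I+Y_0(z)$ is
invertible for $z\notin\R$. If $p=1$, then the resolvent difference of $H$ and
$H_0$ is trace class. Hence $p=1$ is admissible by the Kuroda--Birman theorem
\cite[Theorem XI.9]{RS}.

\subsection{The averaged estimate}

\begin{proposition}\label{Pav}
Let $p>1$ and $\chi\in C_0^\infty(\R)$. Assume that the kernel $K(t,x,y)$ of
$e^{-itH_0}\chi(H_0)$ satisfies
\begin{equation}\label{M}
M=\sup_{x,y\in\cG}\int_0^\infty t^{2p-2}|K(t,x,y)|^2dt<\infty .
\end{equation}
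Then $F(z)=G\chi(H_0)R_0(z)G$ satisfies
\begin{equation}\label{Hardy}
\sup_{\ve>0}\int_\R\|F(E+i\ve)\|_{\bB_{2p}}^{2p}\,dE\le C\|Q\|_p^{2p}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{rel} and Fatou's lemma we may assume that $Q$ is supported on finitely
many edges. For $z=E+i\ve$ and $0\le\Re\zeta\le p$ put
$$
F_\zeta(z)=G_\zeta\,\chi(H_0)\big(i(H_0-z)\big)^{-\zeta}G_\zeta ,\qquad F_1=-iF .
$$
The principal power is used, since $i(H_0-z)$ has the real part $\ve$. If
$\Re\zeta=0$, then $|G_\zeta|=g$, and \eqref{sob} gives
$\|F_\zeta(z)\|\le Ce^{\pi|\Im\zeta|/2}$. If $\Re\zeta=p$, then $F_\zeta(z)$ has
the kernel
$$
\frac{G_\zeta(x)G_\zeta(y)}{\Gamma(\zeta)}\int_0^\infty t^{\zeta-1}e^{itE-\ve t}K(t,x,y)\,dt ,
$$
and $\int_\cG|G_\zeta|^2=\|Q\|_p^p$. Plancherel's identity in $E$ yields
$$
\int_\R\|F_\zeta(E+i\ve)\|^2_{\bB_2}dE\le2\pi|\Gamma(\zeta)|^{-2}M\|Q\|_p^{2p}.
$$
Both bounds grow at most exponentially in $\Im\zeta$. We apply Stein's
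interpolation theorem between the norms $\sup_E\|\cdot\|$ and $L^2(\R;\bB_2)$.
The point $\zeta=1$ corresponds to the parameter $1/p$, that is, to
$L^{2p}(\R;\bB_{2p})$. This is \eqref{Hardy}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We use the basic theorem of stationary scattering theory, see \cite{KK} and
\cite[Sections 5.5--5.7]{Y92}. \emph{Let $G(H_0+1)^{-1/2}$ be compact. Assume
that for almost all $E\in\Omega$ the limits $B_\pm=GR_0(E\pm i0)G$ exist in norm
and $I+B_\pm\mathsf s$ are invertible. Then the wave operators on $\Omega$ exist
and are complete, and for almost all $E\in\Omega$}
\begin{equation}\label{SM}
S(E)=I-2\pi iZ\mathsf s(I+B_+\mathsf s)^{-1}Z^*,\quad\text{where}\quad
2\pi iZ^*Z=B_+-B_- .
\end{equation}

Let $E_1>0$ and let $\mu_0=-\cos\sqrt{E_1}$ be $(p-1)$-regular. By \eqref{reg},
near $\mu_0$ the spectral measure of $\Delta$ has a density $\rho(\mu;u,v)$
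which is bounded in the Sobolev space $H^{p-1}$ of the variable $\mu$, uniformly
in $u,v$. Let $\chi$ be supported close to $E_1$ and equal to $1$ near $E_1$.
Let $x$ and $y$ have the coordinates $s$ and $r$ on edges $(u_0,u_1)$ and
$(v_0,v_1)$. By \eqref{ef}, $K(\cdot,x,y)$ is the Fourier transform of
$$
E\mapsto\frac{\chi(E)}{\sqrt E\,|\sin\sqrt E|}\sum_{a,b=0}^1c_a(E,s)\,c_b(E,r)\,
\rho(-\cos\sqrt E;u_a,v_b),
$$
where $c_0(E,s)=\sin(\sqrt E(1-s))$ and $c_1(E,s)=\sin(\sqrt E\,s)$. Smooth
changes of variable and smooth factors preserve $H^{p-1}$ locally. Hence
\eqref{M} holds.

By \eqref{Hardy}, $F$ belongs to the Hardy class $H^{2p}$ in $\C_+$ with values
in the reflexive space $\bB_{2p}$. So $F$ is the Poisson integral of a function
in $L^{2p}(\R;\bB_{2p})$, and it has non-tangential limits in $\bB_{2p}$ almost
everywhere. By \eqref{rel}, the $\bB_{2p}$-valued function
$G(1-\chi(H_0))R_0(z)G$ is analytic near $E_1$. Countably many such
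neighborhoods cover almost all of $\Omega\cap(0,\infty)$, and $R_0$ is analytic
on $(-\infty,0)$. Therefore $GR_0(z)G$ and $D(z)$ have non-tangential limits
almost everywhere on $\Omega$. Since $D\not\equiv0$, the Luzin--Privalov theorem
gives $D(E+i0)\neq0$ almost everywhere. At such points $I+B_+\mathsf s$ is
invertible, and so is $I+B_-\mathsf s$, because $B_-=B_+^*$.

Thus the stationary theorem applies. In \eqref{SM} we have $Z\in\bB_{4p}$, so
$S(E)-I\in\bB_{2p}$. The identity $\det_m(I+AB)=\det_m(I+BA)$ and
$$
I-2\pi iZ^*Z\mathsf s(I+Y_+)^{-1}=(I+Y_-)(I+Y_+)^{-1}
$$
give \eqref{BK}. \qed

\section{Regular energies}\label{S3}

Let $\la_j(\vt)$, $\psi_j(\vt)$ be the eigenvalues and an orthonormal eigenbasis
of $\Delta(\vt)$. For vertices $u,v$ of $\cG_*$ we have
\begin{equation}\label{ker}
\big(e^{-it\Delta}\chi(\Delta)\big)(u+n,v)=\sum_j\int_{\T^d}
e^{i(n\cdot\vt-t\la_j)}\chi(\la_j)\psi_j(u)\overline{\psi_j(v)}\,\frac{d\vt}{(2\pi)^d}.
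\end{equation}

\subsection{Smooth patches and low energies}
Let $\la$ be a branch and let $a\in C_0^\infty$ be supported where
$\nabla\la\ne0$. Integrating first over the level sets of $\la$, we write
\begin{equation}\label{I}
I(t,n)=\int e^{i(n\cdot\vt-t\la(\vt))}a(\vt)\,d\vt=\int e^{-it\mu}\rho(\mu,n)\,d\mu .
\end{equation}

\begin{lemma}\label{Lp}
If $\int|\rho(\mu,n)|^2d\mu\le C\jp n^{-2\sigma}$ for all $n$, then
$\int\jp t^{2\sigma}|I(t,n)|^2dt$ is bounded in $n$.
\end{lemma}

\begin{proof}
If $|t|\ge C_1\jp n$ with $C_1$ large, then $|n-t\nabla\la|\ge c|t|$ on
$\supp a$, and so $|I|\le C_N|t|^{-N}$ for all $N$. For the other $t$ use
$\jp t\le C\jp n$ and Plancherel's identity.
\end{proof}

\begin{proposition}\label{Plow}
Let $d\ge2$. All $\mu_0>-1$ close to $-1$ are $\frac{d-1}2$-regular.
\end{proposition}

\begin{proof}
For $\chi$ supported near $\mu_0$ only $\la_1$ contributes to \eqref{ker}, and
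only for small $\vt\neq0$. There the level sets of $\la_1$ have positive
curvature. Stationary phase gives $|\rho(\mu,n)|\le C\jp n^{-(d-1)/2}$, and
Lemma \ref{Lp} applies.
\end{proof}

\subsection{Two-dimensional graphs}
Band crossings are handled by a version of Rellich's argument, cf.\ \cite{KP}.

\begin{lemma}\label{Ld}
Let $A$ be an analytic family of self-adjoint matrices on a domain in $\R^2$.
Every point outside a countable set has a neighborhood in which $A$ has an
analytic orthonormal eigenbasis.
\end{lemma}

\begin{proof}
We use induction on the size of $A$. We may assume $\Tr A=0$ and $A\not\equiv0$.
Near a point where $A\ne0$, Riesz projections split $A$ analytically into two
smaller blocks, and the induction hypothesis applies. The zero set of $A$ is a
countable union of points and analytic arcs. In local coordinates in which such
an arc is $\{x_1=0\}$ we have $A=x_1^lB$, where $B$ is analytic, traceless and
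non-zero on the arc outside a discrete set. At the other points of the arc we
split $B$ in the same way. Countably many of these neighborhoods suffice.
\end{proof}

\begin{proposition}\label{P2}
Let $d=2$ and $\kappa<\infty$. Then all but countably many $\mu_0\in(-1,1)$ are
$\frac1\kappa$-regular.
\end{proposition}

\begin{proof}
Cover the non-exceptional points of Lemma \ref{Ld} by countably many discs with
analytic eigenbases. We exclude the eigenvalues of $\Delta(\vt)$ at the
exceptional points, and the critical values of the analytic eigenvalues in the
discs. This is a countable set.

Near a non-critical point of a branch $\la$ we may assume $\pa_1\la\ne0$. We use
$\mu=\la(\vt)$ and $\xi=\vt_2$ as coordinates, so that $\vt_1=h(\mu,\xi)$.
Consider the analytic set
$$
N=\{\pa_\mu\pa_\xi h=\pa_\xi^2h=\dots=\pa_\xi^\kappa h=0\}.
$$
On $N$ the gradient of $\pa_\xi h$ vanishes. So on each analytic arc in $N$ the
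vector $\tau=(\pa_\xi h,1)$ is constant. At the points of this arc
$\la(\vt+r\tau)=\la(\vt)+O(r^{\kappa+1})$, that is,
$\pa_\tau\la=\dots=\pa_\tau^\kappa\la=0$. By the definition of $\kappa$, the
function $\la$ is constant on the arc. Since $N$ is a countable union of
connected analytic submanifolds, $\la(N)$ is countable. We exclude these values
too, for a countable family of charts.

Let $\mu_0$ not be excluded and let $\chi$ be supported close to $\mu_0$. By
compactness and a partition of unity, \eqref{ker} is a finite sum of integrals
\eqref{I} with
$$
\rho(\mu,n)=\int e^{i(n_1h(\mu,\xi)+n_2\xi)}b(\mu,\xi)\,d\xi .
$$
Here $b$ is smooth and supported in a rectangle on which one of the derivatives
defining $N$ has no zeros. If $|n_2|\ge C|n_1|$ with $C$ large, then $\rho$
decays rapidly in $n$. Otherwise $|n_1|\ge c|n|$, and there are two cases.

If $\pa_\xi^jh\ne0$ for some $2\le j\le\kappa$, then van der Corput's lemma
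\cite[Ch.~VIII, \S1]{St} gives $|\rho|\le C\jp n^{-1/j}$.

If $\pa_\mu\pa_\xi h\ne0$, then by H\"ormander's theorem
\cite[Ch.~IX, \S1]{St} the integral operator with the kernel $e^{in_1h}b$ has
norm $O(\jp{n_1}^{-1/2})$ from $L^2(d\xi)$ to $L^2(d\mu)$. Applying it to
$e^{in_2\xi}$ we get $\|\rho(\cdot,n)\|_{L^2}\le C\jp n^{-1/2}$.

In both cases Lemma \ref{Lp} applies with $\sigma=1/\kappa$.
\end{proof}

\subsection{Graphs without one-dimensional branches}
Here \emph{definable} means globally subanalytic. We use the following standard
facts \cite{DM}: definable choice and analytic cell decomposition hold; the sets
of a definable family in $\R$ have a bounded number of components; the functions
of one variable in a definable family are continuous and monotone on a bounded
number of pieces; a definable function with $r(\delta)\to0$ as $\delta\to+0$ is
$O(\delta^\gamma)$ for some $\gamma>0$. We also use \cite[Proposition 2]{Ku}: a
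differentiable definable function $\la$ on a bounded open set has only finitely
many \emph{asymptotic critical values}, that is, limits of $\la(\vt_m)$ along
sequences with $\nabla\la(\vt_m)\to0$.

\begin{proposition}\label{Pdi}
If $\cG$ has no one-dimensional branch, then there is $\sigma>0$ such that all
but finitely many $\mu_0\in(-1,1)$ are $\sigma$-regular.
\end{proposition}

\begin{proof}
Up to a null set, $[-\pi,\pi]^d$ is a finite union of connected open definable
sets $O$ on which $\la_j$, $\psi_j$ can be chosen analytic and definable. So
\eqref{ker} is a finite sum of terms $I_O$, where
$$
I_A(t,n)=\int_Ae^{i(n\cdot\vt-t\la)}\chi(\la)\,a\,d\vt,\qquad A\subset O,
$$
and $a$ is bounded and definable. Let $\supp\chi$ avoid the asymptotic critical
values of all the functions $\la$. Then constant $\la$ do not contribute, and
$|\nabla\la|\ge c>0$ on $\la^{-1}(\supp\chi)$. Split this set according to the
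largest partial derivative and use piecewise monotonicity on coordinate lines.
We see that the image of Lebesgue measure under $\la$ has a bounded density on
$\supp\chi$. Hence the image of $e^{in\cdot\vt}\chi(\la)a1_A\,d\vt$ has a
bounded density with $L^1$ norm at most $C|A|$. By Plancherel's identity,
\begin{equation}\label{bad}
\int_\R|I_A(t,n)|^2dt\le C|A| .
\end{equation}

For a unit vector $\omega$ put
$A(\omega,\delta)=\{\vt\in O:|\nabla\la-(\omega\cdot\nabla\la)\omega|\le\delta\}$.
We claim that
\begin{equation}\label{sub}
|A(\omega,\delta)|\le C\delta^\gamma,\qquad 0<\delta\le1,
\end{equation}
with $\gamma\in(0,1]$ independent of $\omega$ and $\chi$. Let $r(\delta)$ be the
supremum, over all $\omega$, of the sides of closed coordinate cubes contained
in $A(\omega,\delta)$. If $r(\delta)\not\to0$ as $\delta\to0$, then by
compactness $\nabla\la$ is parallel to a fixed vector on some ball, which is
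excluded. So $r(\delta)\le C\delta^\gamma$. For $r>r(\delta)$ put
$A_0=A(\omega,\delta)$ and $A_l=\{\vt:\vt+[0,r]e_l\subset A_{l-1}\}$. Then
$A_d$ is empty. Each line parallel to $e_l$ meets $A_{l-1}$ in a bounded number
of intervals, so $|A_{l-1}\setminus A_l|\le Cr$. This proves \eqref{sub}.

Let $1\le T\le|t|\le2T$. Take $\omega$ parallel to $n$, $\delta=T^{-1/3}$ and
$A=A(\omega,\delta)$. On $O\setminus A$ we have $|n-t\nabla\la|\ge T\delta$.
Split $O\setminus A$ into $d$ definable sets, with
$|n_l-t\pa_l\la|\ge T\delta/\sqrt d$ on the $l$-th set. A line parallel to $e_l$
meets this set in a bounded number of intervals on which $\pa_l\la$, $\la$,
$\Re a$, $\Im a$ are monotone. The first derivative case of van der Corput's
lemma gives $|I_{O\setminus A}|\le C(T\delta)^{-1}$. The set $A$ is the same for
all these $t$, so \eqref{bad} and \eqref{sub} yield
$$
\int_{T\le|t|\le2T}|I_O(t,n)|^2dt\le C(T^{-1/3}+T^{-\gamma/3}).
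$$
Summing over dyadic $T$ we obtain \eqref{reg} for every $\sigma<\gamma/6$.
\end{proof}

\section{Counterexamples}\label{S4}

Let $\la$ be a branch on a small ball $\mathcal B$ on which $\nabla\la\ne0$, so
that $|\la|<1$. Then $\Lambda=(\arccos(-\la))^2$ is an eigenvalue of $H_0(\vt)$,
and \eqref{ef} gives a normalized eigenfunction $\Psi(\vt,x)$, smooth in $\vt$.
Shrinking $\mathcal B$, we extend $\Lambda$ to a real function in
$C_0^\infty(\R^d)$. Fix $\varphi\in C_0^\infty(\mathcal B)$ and define
$J:L^2(\R^d)\to L^2(\cG)$ by
$$
(Ju)(x+n)=(2\pi)^{-d/2}\int e^{in\cdot\vt}\varphi(\vt)\Psi(\vt,x)\hat u(\vt)\,d\vt ,
$$
where $\hat u$ is the unitary Fourier transform. With $D=-i\nabla$ we have
\begin{equation}\label{J}
\|Ju\|=\|\varphi\hat u\|,\qquad H_0J=J\Lambda(D).
\end{equation}
We use orthogonal coordinates $\vt=(\eta,\xi)\in\R\times\R^{d-1}$, not
necessarily aligned with $\Z^d$, and the dual coordinates $X=(s,y)$. To a
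function $V$ on $\R^d$ we associate the potential
\begin{equation}\label{QV}
Q(x+n)=V(n),\qquad x\in\cG_*,\quad n\in\Z^d .
\end{equation}

\subsection{One-dimensional branches}
The next argument is the usual one for Coulomb tails, which goes back to Dollard
(see \cite[Section XI.9]{RS}).

\begin{proposition}\label{P1d}
If $\cG$ has a one-dimensional branch, then for every $p>1$ there is a bounded
real $Q\in\ell^p(L^1)$ for which $W_+$ does not exist.
\end{proposition}

\begin{proof}
Choose the coordinates and $\mathcal B$ so that $\Lambda$ depends only on $\eta$
and $0<v_0<\pa_\eta\Lambda<2v_0$ on $\mathcal B$. Let $V=1/s$ for $s\ge1$,
$|y|\le s^\ve$, and $V=0$ elsewhere. Then $Q\in\ell^p(L^1)$ if
$p>1+(d-1)\ve$. Take $f=Ju\ne0$ with $\hat u\in C_0^\infty$. Then
$f\in\cH_{ac}(H_0)$. Put $f_t=e^{-itH_0}f$. Integration by parts in $\xi$ and
$\eta$ shows that the norm of $f_t$ outside the cells with
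$v_0t/2\le s\le3v_0t$, $|y|\le s^\ve$ is $O(t^{-N})$ for all $N$. Hence
$(Qf_t,f_t)\ge c/t$ and $\|Qf_t\|\le C/t$ for large $t$. If $W_+f$ exists, then
$$
\frac{d}{dt}\Im(e^{itH}f_t,W_+f)=\Re(Qf_t,e^{-itH}W_+f)=(Qf_t,f_t)+o(1/t)\ge\frac c{2t}
$$
for large $t$. This is impossible for a bounded function.
\end{proof}

\subsection{An additional scattering channel}

\begin{proposition}\label{Pch}
Let $d\ge2$ and $k\ge2$. Assume that for some analytic curve $\xi=\xi_0(\eta)$,
with $\eta$ near $\eta_0$,
\begin{equation}\label{exp}
\Lambda(\eta,\xi_0(\eta)+\xi)=E(\eta)+P(\eta,\xi)+O(|\xi|^{k+1}),\qquad E'(\eta_0)\neq0,
\end{equation}
where $P$ is a homogeneous polynomial of degree $k$ in $\xi$. Assume that the
Hessian $M_0$ of $P(\eta_0,\cdot)$ at some point $\Xi_0$ is positive or negative
definite. Let $p>1+(d-1)/k$. Then there are a bounded real $Q\in\ell^p(L^1)$ and
$0\ne\phi\in\cH_{ac}(H)$, with spectral support as close to $E(\eta_0)$ as we
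wish, such that
\begin{equation}\label{ort}
\lim_{t\to+\infty}(e^{-itH}\phi,e^{-itH_0}h)=0\qquad\text{for all }h\in L^2(\cG).
\end{equation}
Thus $p$ is not admissible on any open interval containing $E(\eta_0)$.
\end{proposition}

\begin{proof}
Put $v(\eta)=E'(\eta)$. We may assume $v_0=v(\eta_0)>0$. For $\delta>0$ let
$$
a=1-\delta,\qquad\alpha=a/k,\qquad\beta=\alpha+\delta,\qquad\gamma=\alpha+\beta .
$$
Then $(k-1)\alpha=1-\beta$ and $a+\beta=1+\alpha$. Fix $\delta$ so small that
\begin{equation}\label{small}
\delta<\alpha,\qquad\beta<a,\qquad ap>1+(d-1)\beta .
\end{equation}
Below $t$ is large, $N$ is arbitrary, and $\ve>0$ denotes a small exponent.

\smallskip\emph{Step 1. The potential.}
Let $Y_0=\beta^{-1}\nabla_\xi P(\eta_0,\Xi_0)$ and choose $K\in\R$ with
$KM_0>\gamma^2/4$. Take a real $U\in C_0^\infty(\R^{d-1})$ equal to
$\alpha\,\Xi_0\cdot Y+\frac K2|Y-Y_0|^2$ near $Y_0$. Put
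$$
V(s,y)=\zeta_0(s)\,(s/v_0)^{-a}\,U\big((s/v_0)^{-\beta}y\big),
$$
where $\zeta_0$ is smooth, $\zeta_0=0$ for $s\le1$ and $\zeta_0=1$ for $s\ge2$.
By \eqref{small}, the potential \eqref{QV} is in $\ell^p(L^1)$. Also
\begin{equation}\label{dV}
|\nabla V(X)|\le C\jp X^{-1-\alpha},\qquad|\pa_s^lV|\le C_l\jp s^{-a-l}.
\end{equation}
We have $V(tv(\eta),y)=t^{-a}U_\eta(t^{-\beta}y)$, where $U_\eta$ is smooth in
$\eta$ and $U_{\eta_0}=U$. Near $Y_0$ the function $U_\eta$ is a quadratic
polynomial with the scalar Hessian $K_\eta=(v_0/v(\eta))^{a+2\beta}K$.

\smallskip\emph{Step 2. The transverse motion.}
The equations
\begin{equation}\label{fix}
\beta Y=\nabla_\xi P(\eta,\Xi),\qquad\alpha\,\Xi=\nabla U_\eta(Y)
\end{equation}
hold at $(\eta_0,Y_0,\Xi_0)$. After eliminating $Y$, their Jacobian is
$\alpha-KM_0/\beta$. It is invertible, since $\gamma^2/4\ge\alpha\beta$. So
\eqref{fix} has a smooth solution $Y(\eta)$, $\Xi(\eta)$ near $\eta_0$. Let $M$
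be the Hessian of $P(\eta,\cdot)$ at $\Xi$. Put
\begin{gather*}
\Gamma=M^{-1}\big(\tfrac\gamma2\pm i(K_\eta M-\tfrac{\gamma^2}4)^{1/2}\big),
\qquad c=\tfrac12\Tr M\Gamma,\\
A=\delta^{-1}\big(\beta\,\Xi\cdot Y-P(\eta,\Xi)-U_\eta(Y)\big),
\end{gather*}
with the sign for which $\Im\Gamma>0$. Then
$\Gamma M\Gamma-\gamma\Gamma+K_\eta=0$ and $\Re c=(d-1)\gamma/4$. With
$r=y-t^\beta Y$ define
$$
w_\eta(t,y)=e^{i(At^\delta+t^{-\alpha}\Xi\cdot r)}g(t,r),\qquad
g(t,r)=C_\eta\,t^{-c}\exp\big(\tfrac i2t^{-\gamma}r\cdot\Gamma r\big).
$$
The norm of $g(t,\cdot)$ does not depend on $t$, and we choose $C_\eta>0$ so
that it is $1$. Differentiation gives
\begin{equation}\label{osc}
i\pa_tg=\tfrac12t^{\gamma-1}D_r\cdot MD_rg+\tfrac12K_\eta t^{-1-\gamma}|r|^2g .
\end{equation}
We claim that, uniformly for $\eta$ near $\eta_0$,
\begin{equation}\label{tr}
\big\|\big(i\pa_t-P(\eta,D_y)-V(tv(\eta),y)\big)w_\eta\big\|_{L^2(\R^{d-1})}\le Ct^{-1-\delta/2}.
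\end{equation}
Indeed, after removing the exponential factor, the three operators act on $g$ as
\begin{align*}
&t^{-a}(\beta\,\Xi\cdot Y-\delta A)+\alpha t^{-1-\alpha}\Xi\cdot r+\beta t^{\beta-1}Y\cdot D_r+i\pa_t,\\
&t^{-a}P(\eta,\Xi)+t^{\beta-1}\nabla_\xi P(\eta,\Xi)\cdot D_r+\tfrac12t^{\gamma-1}D_r\cdot MD_r+\mathcal R_1,\\
&t^{-a}U_\eta(Y)+t^{-1-\alpha}\nabla U_\eta(Y)\cdot r+\tfrac12K_\eta t^{-1-\gamma}|r|^2+\mathcal R_2 .
\end{align*}
All terms except $\mathcal R_1,\mathcal R_2$ cancel, by the choice of $A$,
\eqref{fix} and \eqref{osc}. The Gaussian $g$ has the width $t^{\gamma/2}$, and
$\gamma/2=\alpha+\delta/2=\beta-\delta/2$. The operator $\mathcal R_1$ consists
of terms of order $j\ge3$ in $D_r$ with coefficients $O(t^{-(k-j)\alpha})$. Each
of them contributes $O(t^{-a-j\delta/2})=O(t^{-1-\delta/2})$. The function
$\mathcal R_2$ grows polynomially and vanishes for $|r|\le c_0t^\beta$, so it
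contributes $O(t^{-N})$. This proves \eqref{tr}. The formula for $w_\eta$ also
gives
\begin{equation}\label{wb}
\||D_y|^lw_\eta\|\le C_lt^{-l\alpha},\quad\|\pa_tw_\eta\|\le Ct^{-a},\quad
\|\pa_\eta^l(e^{i\xi_0(\eta)\cdot y}w_\eta)\|\le C_lt^{l\beta}.
\end{equation}
For the last bound, note that all $\eta$-derivatives of the exponent are
polynomials in $t^{-\gamma/2}r$ with coefficients $O(t^\beta)$.

\smallskip\emph{Step 3. An approximate solution in $\R^d$.}
Let $0\ne f\in C_0^\infty(\R)$ be supported close to $\eta_0$. Extend $E$ to a
function in $C_0^\infty(\R)$ and put
$$
u(t,s,y)=\frac1{\sqrt{2\pi}}\int e^{is\eta-itE(\eta)}b(t,\eta,y)\,d\eta,\qquad
b=f(\eta)e^{i\xi_0(\eta)\cdot y}w_\eta(t,y).
$$
For $s\notin[v_0t/2,2v_0t]$ we have $|s-tv(\eta)|\ge c_0(|s|+t)$ on $\supp f$.
Since $\beta<1$, integration by parts and \eqref{wb} give
\begin{equation}\label{loc}
\|1_{\{s\notin[v_0t/2,\,2v_0t]\}}u(t)\|=O(t^{-N}).
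\end{equation}
So we may replace $Vu$ by $V_tu$, where $V_t=\zeta(s/t)V$ and
$\zeta\in C_0^\infty(0,\infty)$ equals $1$ on $[v_0/2,2v_0]$. Write
$V_t(s,y)=\int e^{is\omega}\widehat V_t(\omega,y)\,d\omega$. By \eqref{dV},
$|\widehat V_t|\le C_Nt^{1-a}\jp{t\omega}^{-N}$. Let $\tilde u=e^{-itE}b$ be the
Fourier transform of $u$ in $s$. Then
\begin{multline*}
\widetilde{V_tu}(\eta,y)-V(tv(\eta),y)\tilde u(\eta,y)\\
=\int\widehat V_t(\omega,y)\Big(e^{-itE(\eta-\omega)}b(t,\eta-\omega,y)
-e^{-itE(\eta)+it\omega v(\eta)}b(t,\eta,y)\Big)d\omega .
\end{multline*}
The bracket has norm at most $C(|\omega|t^\beta+t\omega^2)$ in $L^2(d\eta\,dy)$.
Hence the left side has norm $O(t^{-1-a+\beta})$. By \eqref{exp} and \eqref{wb},
replacing $\Lambda$ by $E+P$ costs $O(t^{-(k+1)\alpha})=O(t^{-1-\alpha+\delta})$.
With \eqref{tr} and \eqref{small} we obtain
\begin{equation}\label{app}
\|(i\pa_t-\Lambda(D)-V)u(t)\|\le Ct^{-1-\ve}.
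\end{equation}

\smallskip\emph{Step 4. Passage to the graph.}
Let $\varphi=1$ near the arc $\mathcal C=\{(\eta,\xi_0(\eta)):\eta\in\supp f\}$.
We have $(Ju)(x+n)=\int j(x,n-X)u(X)\,dX$ with $|j(x,X)|\le C_N\jp X^{-N}$. By
\eqref{dV},
$$
|V(n)-V(X)|\le C\jp{n-X}^{2+\alpha}\jp X^{-1-\alpha}.
$$
Schur's test and \eqref{loc} give
$$
\|(QJ-JV)u(t)\|\le C\|\jp X^{-1-\alpha}u(t)\|\le Ct^{-1-\alpha}.
$$
Together with \eqref{J} and \eqref{app} this shows that
$\|(i\pa_t-H)Ju(t)\|$ is integrable at $+\infty$. So the limit
$\phi=\lim_{t\to+\infty}e^{itH}Ju(t)$ exists.

By the first bound in \eqref{wb}, the norm of $\hat u(t)$ outside any
neighborhood of $\mathcal C$ tends to $0$. Using also \eqref{J} and the second
bound in \eqref{wb}, we get for each $t_1\in\R$
$$
(e^{-it_1H}\phi,\phi)=\lim_{t\to+\infty}(u(t+t_1),u(t))=\int e^{-it_1E(\eta)}|f(\eta)|^2d\eta .
$$
Since $E'\ne0$ on $\supp f$, the vector $\phi$ is non-zero and absolutely
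continuous, with spectral support $E(\supp f)$. Finally, for any neighborhood
$\mathcal N$ of $\mathcal C$ in $\T^d$,
$$
\limsup_{t\to+\infty}|(Ju(t),e^{-itH_0}h)|\le C\|1_{\mathcal N}\,\mathcal Uh\| .
$$
The arc $\mathcal C$ has measure zero, so \eqref{ort} follows. If $W_+$ exists,
then $\phi$ is orthogonal to its range.
\end{proof}

\subsection{Proof of Theorem \ref{T2}.i and ii}
The exponent $1$ is admissible by subsection 2.1. The rest of i) follows from
Proposition \ref{Pdi} with Theorem \ref{T3}, and from Proposition \ref{P1d}.

By Proposition \ref{Plow} and Theorem \ref{T3}, every $p\le(d+1)/2$ is
admissible on $(0,E_0)$ for some $E_0>0$. Near $\vt=0$ the equation
$\nabla_\xi\la_1=0$ defines an analytic curve $\xi_0(\eta)$. The function
$\la_1(\eta,\xi_0(\eta))$ has a non-degenerate minimum at $0$. So for every
small $\eta_0>0$ we have \eqref{exp} with $k=2$ and a positive definite $P$.
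Proposition \ref{Pch} excludes all $p>(d+1)/2$. For $d=2$ this curve also
satisfies \eqref{kap} with $k=2$. \qed

\subsection{Proof of Theorem \ref{T1}}
Sufficiency follows from Proposition \ref{P2} and Theorem \ref{T3}, and from
subsection 2.1 if $p=1$.

Let $p>1+1/\kappa$. Choose $k$ for which \eqref{kap} holds and $p>1+1/k$. Take
$\tau$ as the $\xi$-direction. Pass to a subarc along which the derivative of
$\la$ has no zeros. It is transversal to $\tau$, so it is a graph
$\xi=\xi_0(\eta)$. If all $\pa_\xi^l\la$, $l\ge1$, vanish identically on it,
then $\la$ is one-dimensional by analyticity, and Proposition \ref{P1d} applies.
Otherwise let $l\ge k$ be the first order for which $\pa_\xi^l\la$ is not
identically zero on the arc. Near a point where it is non-zero, \eqref{exp}
holds with $l$ in place of $k$ and $P=c(\eta)\xi^l$, $c(\eta_0)\ne0$. Since
$p>1+1/l$, Proposition \ref{Pch} applies with $\Xi_0=1$. \qed

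\section{$d$-dimensional lattice}\label{S5}

The lattice $\dL^d$ has the vertices $n\in\Z^d$ and the edges $(n,n+e_j)$. Its
fiber Laplacian is $\la(\vt)=-\frac1d\sum_j\cos\vt_j$.

\begin{proof}[Proof of Theorem \ref{T2}.iii]
By Theorem \ref{T3} and part ii) it suffices to prove that every $\mu_0\ne0$ is
$\sigma$-regular for all $\sigma<d/3$. Let $0\notin\supp\chi$. On the support of
$\chi(\la(\vt))$ the cosines cannot all be small. Hence
$$
\chi(\la(\vt))=\sum_{j=1}^dg_j(\vt)\varphi(\vt_j),
$$
where $g_j\in C^\infty(\T^d)$, and $\varphi\in C^\infty(\T)$ vanishes near the
zeros of the cosine. A factor $g_j$ acts on the kernel as a convolution in $n$
with a summable sequence. By Minkowski's inequality this preserves the
finiteness of \eqref{reg}. So, by symmetry and after rescaling $t$, we need only
consider
$$
I(t,n)=\prod_{j=1}^{d-1}J_{n_j}(t)\cdot\int_\T e^{i(n_d\vt+t\cos\vt)}\varphi(\vt)\,d\vt,
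\qquad t\ge1,
$$
where $J_n$ is the Bessel function. The last factor is $O(t^{-1/2})$ by van der
Corput's lemma. We use the classical bound (see, e.g., \cite{KM})
$$
|J_n(t)|\le Ct^{-1/4}\big(t^{1/3}+|t-|n||\big)^{-1/4},\qquad t\ge1 .
$$
For $d\ge3$ and $T\ge1$, H\"older's inequality gives
\begin{multline*}
\int_T^{2T}|I(t,n)|^2dt\le\frac CT\sup_{m\in\Z}\int_T^{2T}|J_m(t)|^{2(d-1)}dt\\
\le CT^{-\frac{d+1}2}\int_0^T(T^{1/3}+r)^{-\frac{d-1}2}dr\le CT^{-2d/3}\log(2+T).
\end{multline*}
Summing over dyadic $T$ we obtain \eqref{reg} for $\sigma<d/3$.
\end{proof}

\section{Graphene, stanene and further examples}\label{S6}

\begin{proposition}
i) For graphene and stanene $\kappa=2$.

ii) For the square lattice $\kappa=2$, and each integer $k\ge2$ is the contact
order of some graph.

iii) In every dimension there is a graph with a one-dimensional branch. For
$d=2$ it has $\kappa=\infty$.
\end{proposition}

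\begin{proof}
i) Put $(\phi_1,\phi_2,\phi_3)=(\vt_1,-\vt_2,\vt_2-\vt_1)$ and
$$
F=1+\sum_{j=1}^3\cos\phi_j=4\prod_{j=1}^3\cos\frac{\phi_j}2,\qquad
b=|1+e^{i\vt_1}+e^{i\vt_2}|=\sqrt{1+2F}.
$$
By \cite[Sections 6, 7]{KS}, the eigenvalues of $\Delta(\vt)$ are $\pm b/3$ for
graphene and $(\pm b\pm\sqrt{b^2+16})/8$ for stanene. Where $b\ne0$, they are
functions of $F$ with non-zero derivative. So we may check \eqref{kap} for $F$,
on a subarc where $F\ne0$. There $\log|F|$ has a negative definite Hessian.
Hence $\pa_\tau F=0$ implies $\pa_\tau^2F\ne0$, and $\kappa=2$.

ii) Let $\Delta(\vt)$ be a multiple of $F=\cos\vt_1+g(\vt_2)$, where $g$ is a
non-constant trigonometric polynomial. Suppose that \eqref{kap} holds with
$k\ge3$. Pass to a subarc transversal to $\tau$. The derivatives of $\pa_\tau F$
along the arc and along $\tau$ both vanish, so
$$
\tau_1\cos\vt_1=0,\qquad\tau_2g''(\vt_2)=0,\qquad\tau_1\sin\vt_1=\tau_2g'(\vt_2).
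$$
For $\tau_1\tau_2\ne0$ the solutions are isolated, and for $\tau_2=0$ there are
none. For $\tau_1=0$ they are lines $\vt_2=\mathrm{const}$. Hence $\kappa$ is
the largest order of vanishing of $g-g(\vt_2^0)$ at a critical point $\vt_2^0$.
For the square lattice $g=\cos\vt_2$ and $\kappa=2$.

Now take $g=\cos^k\vt_2$ for odd $k$ and $g=\cos^k(\vt_2/2)$ for even $k$. Then
$2^kF=\sum_mw_m\cos(m\cdot\vt)$ with integers $w_m\ge0$, and
$w_{e_1},w_{e_2}>0$. Join each $n\in\Z^2$ to $n+m$ by $w_m$ edges. This graph is
connected, $\Delta(\vt)=-F/2$, and $\kappa=k$.

iii) Add to $\dL^d$ two vertices $n_+,n_-$ for each $n\in\Z^d$. Join $n_\pm$ to
$n$ and to $(n+e_1)_\pm$. The vector which is odd under the exchange of $+$ and
$-$ gives the branch $-\frac23\cos\vt_1$.
\end{proof}

\begin{remark}
For the square lattice with doubled vertical edges $g=2\cos\vt_2$, so $\kappa=2$
and $p=3/2$ is admissible. Here each Fermi curve with $|F|<1$ consists of graphs
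of periodic functions and has inflection points. The Fourier decay at a fixed
energy then yields only $p\le4/3$. Thus averaging over the energy is essential
in our proof of Theorem \ref{T1}.
\end{remark}

\end{document}
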